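# Young symmetrizers for spin representations of symmetric groups in every odd characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sergeev constructed Young symmetrizers and Specht modules for the projective representations of symmetric groups over $\mathbb C$. We extend his construction to every characteristic $p\neq2$ and every degree. To each $p$-strict partition we attach an explicit product of linear and quadratic factors in the Jucys–Murphy elements. It yields a closed formula for a generator of each irreducible module, realized as a left ideal of the Sergeev algebra. We also prove a spin analogue of James's submodule theorem, construct all irreducible polynomial representations of $Q(n)$ from tensor space, and compute the square of each symmetrizer.

## 1. Introduction

Let $\Bbbk$ be an algebraically closed field of characteristic $p\ne2$. We allow $p=0$, in which case $p\mid a$ means $a=0$. Let $C=C_d$ be the Clifford algebra on anticommuting odd generators $c_1,\dots,c_d$ with $c_a^2=1$. The Sergeev algebra is $H=H_d=C\rtimes\mathfrak S_d$. It is the graded tensor product of $C$ and the twisted group algebra $\mathfrak A_d$, so it governs the spin representations of $\mathfrak S_d$.

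Modules and submodules are $\mathbb Z/2$-graded, isomorphisms may be odd, and $\operatorname{End}$ denotes the ordinary commutant. With $s_{ak}$ the transposition of $a$ and $k$, the Jucys–Murphy elements are
$$\pi_k=\sum_{a<k}(c_a-c_k)s_{ak},\qquad x_k=\pi_kc_k=\sum_{a<k}(1+c_ac_k)s_{ak}.$$
The $x_k$ commute. The $\pi_k$ anticommute with each other and with every $c_a$, and $\pi_k^2=-x_k^2$.

A partition $\lambda$ is *$p$-strict* if $\lambda_i=\lambda_{i+1}$ implies $p\mid\lambda_i$. It is *restricted* if, in addition, $\lambda_i-\lambda_{i+1}\le p$ for all $i$, with strict inequality when $p\mid\lambda_i$. For $p=0$ both words mean "strict".

### Previous results

Let $t$ be a shifted tableau of strict shape $\lambda$, filled column by column. Let $j_k$ be the column containing $k$, and let $\rho_t$ be the row symmetrizer. Sergeev [S] defined
$$\kappa_t=\prod_k\tfrac12\bigl(j_k(j_k+1)-x_k^2\bigr).$$
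(His Clifford generators are $\sqrt{-1}\,c_a$.) Over $\mathbb C$ he proved that $\kappa_t$ produces highest weight vectors in tensor space. He deduced that $\kappa_t\rho_t$ is a nonzero multiple of an idempotent, and that it generates an isotypic left ideal whose centralizer is a Clifford algebra.

Other symmetrizers and primitive idempotents were constructed by Nazarov [N] and by Kashuba, Molev and Serganova [KMS], with $q$-analogues in [JN, JKLMZ]. These constructions concern the semisimple case.

In characteristic $p$, Brundan and Kleshchev classified the irreducible $H$-modules $D(\lambda)$ by restricted partitions. They did so through branching rules [BK1] and through the supergroup $Q(n)$ [BK2]. Kleshchev and Shchigolev [KS] showed that the two labellings agree. In these works $D(\lambda)$ is specified by its branching, or as a weight space of an irreducible $Q(n)$-module.

Explicit models are known for completely splittable modules [W], and for all irreducibles when $d=p$ [CWZ]. The cellular bases of Li and Shi in type $A^{(2)}$ [LS] require the odd simple root to occur at most once and the odd fundamental weight to have even coefficient, so they do not cover $H$. To my knowledge, no Young symmetrizers giving all the $D(\lambda)$ were known.

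Reducing Sergeev's construction modulo $p$ meets two obstacles. Restricted partitions can have repeated parts, and then there is no shifted tableau. Also, $\rho_t\kappa_t\rho_t$ vanishes modulo $p$ whenever $\lambda_1\ge p$, by Theorem C below.

### The new symmetrizers

Let $\lambda$ be a $p$-strict partition of $d\ge1$, drawn as an ordinary Young diagram. Write $\epsilon_i$ for the $i$-th unit vector. Let $r$ be the least index such that $\mu=\lambda-\epsilon_r$ is a $p$-strict partition. The last nonempty row always qualifies, so $r$ exists. Put $j=\lambda_1$ and $b=\lambda_r$.

Define a tableau $t_\lambda$ recursively by adding the entry $d$ to row $r$ of $t_\mu$. Put $\kappa_\varnothing=1$ and
$$\boxed{\;\kappa_\lambda=\kappa_\mu f,\qquad f=\begin{cases}\dfrac{j(j+1)-x_d^2}{2b}&\text{if }p\nmid b,\\[2mm]-x_d&\text{if }p\mid b.\end{cases}\;}$$
Let $G$ be the row stabilizer of $t_\lambda$, and set
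$$\rho_\lambda=\sum_{\sigma\in G}\sigma,\qquad e_\lambda=\kappa_\lambda\rho_\lambda,\qquad z_\lambda=\rho_\lambda\kappa_\lambda\rho_\lambda,\qquad \theta_i=\sum_{a\text{ in row }i}c_a .$$
We usually omit the subscript $\lambda$. Let $\ell'$ be the number of parts of $\lambda$ not divisible by $p$. Put $N=\sum_i\lfloor\lambda_i/p\rfloor$, with $N=0$ if $p=0$.

For $p=0$, the tableau $t_\lambda$ is Sergeev's $t$ with its rows unshifted, and $\kappa_\lambda=\kappa_t/\lambda!$, where $\lambda!=\prod\lambda_i!$. For $p=3$ and $\lambda=(3,3,1)$, the rows of $t_\lambda$ are $124$, $357$, $6$, and $\kappa_\lambda=-x_3^2x_4x_5^2x_6^2x_7$.

Fix $n$ at least the number of parts of $\lambda$. Let $T=T_d$ be the free left $C$-module on the words of length $d$ in the letters $1,\dots,n$. It is an $H$-module, with $\mathfrak S_d$ permuting both the $c_a$ and the positions of the letters. This is the $d$-th tensor power of the natural $Q(n)$-module. We give $T$ the bilinear form for which the products of an ordered Clifford monomial and a word are orthonormal.

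Let $M^\nu\subset T$ be the $C$-span of the words of content $\nu$. Let $v=v_\lambda$ be the word whose $k$-th letter is the row of $t_\lambda$ containing $k$. We identify $M^\lambda=Hv$ with $H\rho$ by $av\mapsto a\rho$. Define
$$u=\kappa v,\qquad S^\lambda=Hu=He .$$
We call $S^\lambda$ the Specht module. The order $\le$ on compositions is dominance.

**Theorem A.** *Let $\lambda$ be any $p$-strict partition.*

1. *$\kappa M^\nu=0$ unless $\nu\le\lambda$.*
2. *$\kappa M^\lambda=Cu$, and this space has dimension $2^{d-N}$. In particular, $u$ is a nonzero highest weight vector.*
3. *Let $W\subset M^\lambda$ be an $H$-submodule stable under right multiplication by the $\theta_i$ with $p\nmid\lambda_i$. Then $W\supset S^\lambda$ or $W\subset(S^\lambda)^\perp$.*

By Lemma 1, every highest weight vector has $p$-strict weight. So Theorem A covers all possible weights.

Pair off the indices $i$ with $p\nmid\lambda_i$, leaving one out if $\ell'$ is odd, and put
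$$\varepsilon_\lambda=\prod_{\text{pairs }(i,l)}\frac12\Bigl(1+\frac{\theta_i\theta_l}{\sqrt{-\lambda_i\lambda_l}}\Bigr).$$

**Theorem B.** *Let $\lambda$ be $p$-strict.*

1. *The image of the composite $T^G\to T\xrightarrow{\kappa}T\to T_G$, from invariants to coinvariants, is a direct sum of $2^{\lfloor\ell'/2\rfloor}$ copies of the irreducible $Q(n)$-module $L(\lambda)$.*
2. *$z\ne0$ if and only if $\lambda$ is restricted. In that case $Hz$ is a direct sum of $2^{\lfloor\ell'/2\rfloor}$ copies of $D(\lambda)$ and is the socle of $S^\lambda$. Every composition factor of $S^\lambda/Hz$ is some $D(\nu)$ with $\nu<\lambda$.*
3. *For restricted $\lambda$, both $\operatorname{End}_H(S^\lambda)$ and $\operatorname{End}_H(Hz)$ are the Clifford algebra generated by the right multiplications by the $\theta_i$ with $p\nmid\lambda_i$.*
4. *The left ideals $Hz_\lambda\varepsilon_\lambda$, for restricted $\lambda$, form a complete irredundant list of irreducible $H$-modules.*

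For strict $\lambda$, let $g_\lambda$ be the number of standard shifted tableaux of shape $\lambda$. Then $h_\lambda=d!/g_\lambda$ is the product of the shifted hook lengths. Put $h_\lambda=0$ if $\lambda$ is not strict.

**Theorem C.**

1. *$e_\lambda^2=h_\lambda e_\lambda$ for every $p$-strict $\lambda$.*
2. *For strict $\lambda$, the characteristic-zero element $\rho_t\kappa_t\rho_t/\lambda!$ has coefficients in $\mathbb Z[\frac12]$. Its reduction modulo any odd prime is conjugate to $z_\lambda$ by a permutation.*

For $p=0$ these statements recover Sergeev's Theorems 3.1 and 3.3.1 and Corollary 3.3.4 (arXiv numbering), with the constant made explicit. The classification by restricted partitions is an input to Theorem B. The new content is the formula for the generators and the properties stated above. We do not obtain a dimension formula for $D(\lambda)$.

Step 1 and the first case of Step 5 below adapt Sergeev's computations. The use of a contravariant form and the submodule theorem follow the classical theory [CL, G, J]. The new ingredients are the order of the boxes, the linear factors, and the induction through part (b) of Proposition 2.

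## 2. Operators on tensor space

Let $\mathcal S=\operatorname{End}_H(T)$. It contains the projections onto the $M^\nu$, so every $\mathcal S$-module $X$ is a direct sum of weight spaces $X[\nu]$. It also contains the permutations of the alphabet, so the set of weights of $X$ is stable under permuting coordinates. A vector $w$ of weight $\lambda$ is a *highest weight vector* if $\mathcal Sw$ has no weight greater than $\lambda$.

Let $*$ be the anti-involution of $H$ fixing the $c_a$ and inverting permutations. The adjoint of $a\in H$ on $T$ is $a^*$, so $\mathcal S$ is closed under adjoints. The elements $x_k,\kappa,\rho,z$ are fixed by $*$.

Let $R_a$ multiply the Clifford coefficient of each word on the right by $c_a$. Let $\mathsf e^a_{il}$ replace a letter $l$ in position $a$ by $i$, and kill words having another letter there. Then
$$E_{il}=\sum_a\mathsf e^a_{il},\qquad F_{il}=\sum_aR_a\mathsf e^a_{il}$$
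belong to $\mathcal S$ and shift weights by $\epsilon_i-\epsilon_l$. They satisfy the relations of $\mathfrak q(n)$:
$$\begin{aligned}
[E_{il},E_{i'l'}]&=\delta_{li'}E_{il'}-\delta_{il'}E_{i'l},\\
[E_{il},F_{i'l'}]&=\delta_{li'}F_{il'}-\delta_{il'}F_{i'l},\\
F_{il}F_{i'l'}+F_{i'l'}F_{il}&=\delta_{li'}E_{il'}+\delta_{il'}E_{i'l}.
\end{aligned}\tag{1}$$
On $M^\lambda=H\rho$, the operator $F_{ii}$ is right multiplication by $\theta_i$. Put $\alpha_i=\epsilon_i-\epsilon_{i+1}$.

**Lemma 1** (cf. [BK3]). *A maximal weight $\nu$ of an $\mathcal S$-module $X$ is a $p$-strict partition.*

*Proof.* By symmetry $\nu$ is a partition. Suppose $\nu_i=\nu_{i+1}$. Neither $\nu+\alpha_i$ nor its rearrangement $\nu-\alpha_i$ is a weight. So $F_{i,i+1}$ and $F_{i+1,i}$ kill $X[\nu]$. Their anticommutator acts there as $2\nu_i$, hence $p\mid\nu_i$. ∎

We next separate the last letter. Write $w\in T_d$ as $\sum_iw_i\otimes[i]$, where $\otimes[i]$ appends the letter $i$ and $w_i\in T_{d-1}\oplus c_dT_{d-1}$. Define $E'_{il}$ and $F'_{il}$ by summing only over $a<d$. They also satisfy (1). The operator $R=R_d$ has square $1$, commutes with the $E'_{il}$, and anticommutes with the $F'_{il}$. Put
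$$A_{il}=F'_{il}-RE'_{il},\qquad \Omega(y\otimes[i])=\sum_lA_{il}y\otimes[l].$$
Thus $(\Omega w)_l=\sum_iA_{il}w_i$.

Let $P$ be the parity operator. The operators $\pi_d$ and $\Omega$ agree on words. The first anticommutes with the $c_a$, and the second commutes with them. Hence $\pi_d=\Omega P$, and we have
$$x_d=\Omega Pc_d=-c_d\Omega P,\qquad x_d^2=\Omega^2,\qquad A_{ii}^2=E'_{ii}(E'_{ii}+1).\tag{2}$$
The terms with $a=d$ cancel in $F_{il}-RE_{il}$, so this operator acts on each component as $A_{il}$. In particular,
$$E_{il}w=F_{il}w=0\quad\Longrightarrow\quad A_{il}w_i=0.\tag{3}$$

## 3. Proof of Theorem A

Keep the notation $r,\mu,j,b$. For $i<r$, the minimality of $r$ leaves two possibilities:

- $\lambda_i=\lambda_{i+1}$ and $p\mid\lambda_{i+1}$;
- $\lambda_i=\lambda_{i+1}+1$ and $p\nmid\lambda_{i+1}$.

The second cannot be followed by the first. So for some $1\le m\le r$,
$$(\lambda_1,\dots,\lambda_r)=(\underbrace{j,\dots,j}_{m},\,j-1,\dots,b),\qquad p\nmid\lambda_i\ \ (m<i\le r),\qquad p\mid j\ \text{ if }m>1.\tag{4}$$
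In particular, $p\mid b$ implies $m=r$ and $j=b$.

If $p>0$, cut each row of $t_\lambda$, starting from the left, into segments of $p$ boxes, and discard the remainder. There are $N$ segments. For the set $B$ of entries of a segment put $\beta_B=\sum_{a\in B}c_a$, and define
$$\gamma_\lambda=\prod_Bc_{\max B}\,\beta_B .$$
For $p=0$ put $\gamma_\lambda=1$. The factors are even, involve disjoint sets of generators, and have constant term $1$.

For $a\in B$ we have $\beta_B^2=0$ and $\beta_Bc_a+c_a\beta_B=2$. Thus, on the Clifford algebra of $B$, right multiplication by $\beta_B$ has kernel equal to its image. It follows that
$$\gamma_\lambda\beta_B=0,\qquad\dim C\gamma_\lambda=2^{d-N}.\tag{5}$$

**Proposition 2.** *The $\mathcal S$-submodule $X=X_\lambda=\kappa_\lambda T_d$ has the following properties.*

*(a) All its weights are $\le\lambda$.*

*(b) If $p\mid\lambda_1$ and $\nu_i=\lambda_1$, then $F_{ii}X[\nu]=0$.*

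*(c) The Clifford coefficient of the word $v$ in $u$ is $\gamma_\lambda$.*

*(d) An element of $X[\lambda]$ is determined by its coefficient of $v$.*

*(e) If $k$ lies in column $b_k$ of $t_\lambda$, then $x_k^2$ acts on $X[\lambda]$ as $b_k(b_k-1)$.*

*Proof.* Since $\kappa_\lambda$ is even and $c_a\kappa_\lambda=\pm\kappa_\lambda c_a$, the space $X$ is stable under $C$, $P$ and all the $x_k$.

We use induction on $d$, the case $d=0$ being trivial. Put
$$\widehat X=X_\mu\oplus c_dX_\mu,\qquad Z=\kappa_\mu T_d=\bigoplus_i\widehat X\otimes[i],\qquad Y=x_dZ=\Omega Z\subset Z.$$
Then $X=fZ$, and $Y$ and $Z$ are $\mathcal S$-submodules. The space $\widehat X$ is stable under $R$ and the primed operators, and all coordinates of its weights are at most $\mu_1\le j$. If $p\mid j$, then $X=Y$ when $p\mid b$, and $X=\Omega Y\subset Y$ otherwise.

**Step 1.** *All coordinates of weights of $X$ are at most $j$. If $p\mid j$, the same holds for $Y$.*

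By symmetry it suffices to consider $Z[\nu]\ne0$ with $\nu_1>j$. Then $\mu_1=j$, $\nu_1=j+1$, and $Z[\nu]=\widehat X[\nu-\epsilon_1]\otimes[1]$.

For $y\in\widehat X[\nu-\epsilon_1]$ and $l\neq1$, we have $A_{1l}y=0$, since its weight would have first coordinate $j+1$. Thus $\Omega(y\otimes[1])=A_{11}y\otimes[1]$. By (2), $x_d^2$ acts on $Z[\nu]$ as $j(j+1)$. If $p\mid j$, then $A_{11}y=0$ by (b) for $\mu$, so $\Omega$ and $x_d$ kill $Z[\nu]$. In all cases $f$ kills $Z[\nu]$.

**Step 2.** *If $p\mid j$ and $\nu_i=j$, then $F_{ii}Y[\nu]=0$.* This implies (b).

We may take $i=1$. For $l\ne1$, the operator $F_{11}$ kills $\widehat X[\nu-\epsilon_l]\otimes[l]$. Indeed, this space is zero if $\mu_1<j$, and otherwise (b) for $\mu$ applies. Since $F_{11}$ anticommutes with $\Omega=\pi_dP$, it also kills the image of this space under $\Omega$.

It remains to consider $y\in\widehat X[\nu-\epsilon_1]$. Here $E'_{11}y=-y$, so $A_{11}y=(F'_{11}+R)y$ and
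$$\Omega(y\otimes[1])=F_{11}(y\otimes[1])+\sum_{l\ne1}A_{1l}y\otimes[l].$$
The first term is killed by $F_{11}$, because $F_{11}^2=j=0$ on this weight space. The other terms lie in the spaces just treated.

**Step 3.** *If $p\mid j$, $m<r$ and $\nu_1=\dots=\nu_{m+1}=j$, then $X[\nu]=0$.*

By (4), $p\nmid b$, so $X=\Omega Y$. For $l>m+1$ we have $\nu-\epsilon_l\not\le\mu$, because $\mu_{m+1}<j$. Hence every element of $Z[\nu]$ has zero $l$-th component for $l>m+1$.

Let $w\in Y[\nu]$ and $i,l\le m+1$. If $i\ne l$, then $E_{il}w=F_{il}w=0$ by Step 1. If $i=l$, the same holds by Step 2 and $p\mid j$. By (3),
$$(\Omega w)_l=\sum_{i\le m+1}A_{il}w_i=0.$$
The remaining components of $\Omega w\in Z[\nu]$ are also zero, so $\Omega w=0$.

**Step 4: proof of (a).** Let $\nu$ be a maximal weight of $X$. It is a $p$-strict partition by Lemma 1. We show that $\nu_i\le\lambda_i$ for all $i\le r$.

For $i\le m$ this is Step 1. If $m<r$, then $\nu_{m+1}\le j-1$: this is Step 3 if $p\mid j$, and follows from $p$-strictness otherwise. For $m<i<r$, the conditions $\nu_i\le\lambda_i$ and $p\nmid\lambda_i$ give $\nu_{i+1}\le\lambda_i-1=\lambda_{i+1}$.

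Finally, $\nu\le\mu+\epsilon_1$ because $X\subset Z$. The partial sums of $\mu+\epsilon_1$ and $\lambda$ agree from the $r$-th onwards. Hence $\nu\le\lambda$.

**Step 5: proof of (c).** Put $y=\kappa_\mu v_\mu$, so that $u=f(y\otimes[r])$. By (a) for $\mu$, the operators $E'_{il}$ and $F'_{il}$ with $i<l$ kill $y$.

Suppose $p\nmid b$. The $r$-th component of $\Omega^2(y\otimes[r])$ is $\sum_iA_{ir}A_{ri}y$. The terms with $i>r$ vanish, and the term with $i=r$ is $b(b-1)y$. For $i<r$,
$$A_{ir}A_{ri}=F'_{ir}F'_{ri}+E'_{ir}E'_{ri}+R\,(F'_{ir}E'_{ri}-E'_{ir}F'_{ri}).$$
By (1), the first two terms act on $y$ as $\mu_i+\mu_r$ and $\mu_i-\mu_r$. Both products in the bracket act on $y$ as $F'_{ii}-F'_{rr}$, so they cancel. The component is therefore $y$ times
$$b(b-1)+2\sum_{i<r}\lambda_i=2(m-1)j+j(j+1)-2b.$$
By (4), this equals $j(j+1)-2b$ in $\Bbbk$. Thus $u_r=y$, and the required coefficient is $\gamma_\mu=\gamma_\lambda$.

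Suppose $p\mid b$. Since $y$ is even and $E'_{rr}y=-y$, equation (2) gives $u_r=c_d(F'_{rr}+R)y$. The coefficient of $v$ in $u$ is therefore $c_d\gamma_\mu\theta_r$. Row $r$ is a union of segments, and the last one, $B$, has maximum $d$. By (5) for $\mu$,
$$c_d\gamma_\mu\theta_r=c_d\gamma_\mu\beta_B=\gamma_\lambda.$$

**Step 6: proof of (d).** Let $w\in X[\lambda]$. For $i>r$ we have $w_i=0$, since $\lambda-\epsilon_i>\mu$. Also $w_r\in\widehat X[\mu]$. By (d) for $\mu$, it suffices to show that $w_r=0$ implies $w=0$.

Suppose not, and let $i<r$ be maximal with $y=w_i\ne0$. Then $w_{i+1}=0$.

If $\lambda_i=\lambda_{i+1}$, then $\lambda-\alpha_i$ is a rearrangement of $\lambda+\alpha_i$. So $E_{i+1,i}w=0$ by (a). But the $(i+1)$-th component of this vector is $y$, a contradiction.

Otherwise $\lambda_i=a+1$ and $\lambda_{i+1}=a$ with $p\nmid a$. Now $\lambda-2\alpha_i$ is a rearrangement of $\lambda+\alpha_i$, so (a) gives
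$$\begin{aligned}
0&=(E_{i+1,i}^2w)_{i+1}=2E'_{i+1,i}y,\\
0&=(F_{i+1,i}E_{i+1,i}w)_{i+1}=F'_{i+1,i}y+RE'_{i+1,i}y,\\
0&=(F_{i,i+1}w)_i=F'_{i,i+1}y.
\end{aligned}$$
Thus both $F'_{i+1,i}$ and $F'_{i,i+1}$ kill $y$. Their anticommutator acts on $y$ as $2a\ne0$, again a contradiction.

**Step 7: proof of (e).** The injection $X[\lambda]\to\widehat X[\mu]$, $w\mapsto w_r$, commutes with $x_k$ for $k<d$. This proves (e) for those $k$.

For $w\in X[\lambda]$, the terms of $(\Omega w)_r=\sum_iA_{ir}w_i$ with $i>r$ vanish because $w_i=0$. Those with $i<r$ vanish by (a) and (3). So $(\Omega w)_r=A_{rr}w_r$. Since $\Omega$ preserves $X[\lambda]$, we get $(x_d^2w)_r=A_{rr}^2w_r=b(b-1)w_r$. Injectivity gives (e) for $k=d$. ∎

**Proof of Theorem A.** Part 1 is Proposition 2(a).

For part 2, let $\mathrm{pr}$ be the orthogonal projection of $M^\lambda$ onto $Cv$. By (d), the operators $\mathrm{pr}\circ\kappa$ and $\kappa$ have the same rank on $M^\lambda$. Taking adjoints shows that $\kappa\circ\mathrm{pr}$ has this rank too. Hence $\kappa M^\lambda=\kappa Cv=Cu$. By (c), (d) and (5), its dimension is $2^{d-N}$.

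For part 3, consider the following operators on $X[\lambda]$:
$$c_a\ \ (1\le a\le d),\qquad \pi_k\ \ (b_k\not\equiv0,1\bmod p),\qquad F_{ii}P\ \ (p\nmid\lambda_i).$$
They anticommute pairwise, and their squares are nonzero scalars by (e) and (1). Exactly $2N+\ell'$ boxes lie in columns congruent to $0$ or $1$. So the number of operators is
$$d+(d-2N-\ell')+\ell'=2(d-N).$$
The corresponding Clifford algebra is a full matrix algebra of size $2^{d-N}$. It therefore acts irreducibly on $X[\lambda]$.

The subspace $\kappa W\subset W\cap X[\lambda]$ is stable under these operators. If it is nonzero, it contains $u$, and $W\supset S^\lambda$. If it is zero, then $\langle W,au\rangle=\langle\kappa a^*W,v\rangle=0$ for all $a\in H$. ∎

## 4. Proof of Theorem B

The algebra $\mathcal S$ is the Schur superalgebra of type $Q$. Its modules are the polynomial representations of $Q(n)$ of degree $d$. (Applying $*$ to the Clifford coefficients turns our $E_{il},F_{il}$ into the usual action on tensor space.) We use three results of [BK2, BK3]; see also the Introduction and Chapter 1 of [KS].

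**(K1)** $\mathcal S$ is the image of the hyperalgebra $U_{\mathbb Z}\otimes\Bbbk$ of $Q(n)$. The ring $U_{\mathbb Z}$ has a PBW basis, in any fixed order. Its elements are monomials in the divided powers of the $E_{il}$ with $i\ne l$, the binomials $\binom{E_{ii}}{k}$, and the $F_{il}$, each $F_{il}$ occurring at most once.

**(K2)** The irreducible $\mathcal S$-modules are determined by their highest weights. They are the $L(\lambda)$ for $p$-strict partitions $\lambda$ of $d$ with at most $n$ parts.

**(K3)** Let $n=d$ and $\omega=(1^d)$. The $H$-module $D(\lambda)=L(\lambda)[\omega]$ is nonzero exactly when $\lambda$ is restricted. The nonzero $D(\lambda)$ form a complete irredundant list of irreducible $H$-modules. The dimension of $\operatorname{End}_HD(\lambda)$ is $1$ for even $\ell'$ and $2$ for odd $\ell'$.

For a set $I$ of indices of nonempty rows, let $F_I$ be the ordered product of the $F_{ii}$, $i\in I$. We regard $\operatorname{End}_H(M^\lambda)$ as a subspace of $\mathcal S$.

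**Lemma 3.** *For $s\in\operatorname{End}_H(M^\lambda)$ there are scalars $a_I(s)$ such that*
$$sw=\sum_Ia_I(s)F_Iw$$
*for all highest weight vectors $w$ of weight $\lambda$. If $p>0$ and $s$ is defined over $\mathbb Z_{(p)}$, one choice of $a_I(s)\in\mathbb Z_{(p)}$ works both in characteristic $0$ and in characteristic $p$.*

*Proof.* By (K1), $s$ acts on $M^\lambda$ as a combination of PBW monomials of weight zero, with the raising factors on the right. A monomial containing a raising factor kills $w$. Every other monomial of weight zero acts as an integer multiple of some $F_I$.

For the second assertion, let $\mathcal S_{(p)}$ be the commutant of $H$ on the $\mathbb Z_{(p)}$-form of $T$. It is a direct summand of the full endomorphism module, so $\mathcal S_{(p)}\otimes\Bbbk$ embeds in $\mathcal S$. It contains the image of $U_{\mathbb Z}$. By (K1) and Nakayama's lemma, this image spans $\mathcal S_{(p)}$. The PBW expansion can therefore be chosen over $\mathbb Z_{(p)}$. ∎

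The coefficient of $v$ in $F_Iu$ is $\pm\gamma_\lambda\prod_{i\in I}\theta_i$. The element $\gamma_\lambda$ has constant term $1$ and is even in the generators of each row separately. If $p\mid\lambda_i$, then $\gamma_\lambda\theta_i=0$ by (5). Together with Proposition 2(d), this gives
$$\langle v,F_Iu\rangle=\delta_{I,\varnothing},\qquad F_{ii}u=0\quad\text{if }p\mid\lambda_i.\tag{6}$$
Let $K$ be the Clifford algebra generated on $M^\lambda$ by the $F_{ii}$ with $p\nmid\lambda_i$. It is a simple superalgebra of dimension $2^{\ell'}$. Its regular module is a sum of $2^{\lfloor\ell'/2\rfloor}$ irreducible modules.

**Part 1.** By Frobenius reciprocity, $\mathcal Sv=T^G$. The kernel of $T\to T_G$ is $(T^G)^\perp$. Thus the image in question is
$$L=\Delta/J,\qquad\text{where }\Delta=\mathcal Su,\quad J=\Delta\cap(\mathcal Sv)^\perp .$$
All weights of $\Delta$ are $\le\lambda$, and $\Delta[\lambda]=Ku$ by Lemma 3 and (6).

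By (6), the form $(k',k)\mapsto\langle v,k'ku\rangle$ on $K$ is the constant term of $k'k$, so it is nondegenerate. Hence $J[\lambda]=0$, and $L[\lambda]$ is the regular $K$-module.

Every nonzero submodule of $L$ meets $L[\lambda]$. Indeed, if $w\in\Delta\setminus J$, then $\langle w,sv\rangle\ne0$ for some $s\in\mathcal S$. The weight-$\lambda$ component of $s^*w$ then pairs nontrivially with $v$.

Decompose $L[\lambda]$ into irreducible $K$-modules $U$. Lemma 3 and (6) give $(\mathcal SU)[\lambda]=U$. By the preceding paragraph $\mathcal SU$ is irreducible, so it is $L(\lambda)$ by (K2). These submodules span $L$, and their sum is direct because it is direct in weight $\lambda$.

**Part 2.** Take $n=d$ and identify $M^\omega$ with $H$. Then $\operatorname{End}_H(M^\omega)$ consists of the right multiplications, and we identify it with $H$ through $*$. Let $\operatorname{tr}(a)$ be the coefficient of $1$ in $a\in H$. This is a nondegenerate symmetric trace, and $\langle a,a'\rangle=\operatorname{tr}(a^*a')$ on $M^\omega$. We have
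$$(\mathcal Sv)[\omega]=\rho H,\qquad\Delta[\omega]=eH,\qquad J[\omega]=\{a\in eH:\rho a=0\}.$$
Left multiplication by $\rho$ therefore identifies $L[\omega]$ with $zH$. As $z^*=z$, the corresponding left module is $Hz$. Part 1 and (K3) now give the criterion for $z\neq0$ and the decomposition of $Hz$.

Let $\lambda$ be restricted. We claim that $L[\omega]$ is the head of $\Delta[\omega]$. Suppose $W$ is an $H$-submodule with $W+J[\omega]=\Delta[\omega]$. Since $L[\omega]$ generates $L$, we have $\mathcal SW+J=\Delta$. Since $J[\lambda]=0$, this forces $u\in\mathcal SW$. Hence $W=(\mathcal SW)[\omega]=\Delta[\omega]$. So $J[\omega]$ lies in the radical, which proves the claim. All weights of $J$ are less than $\lambda$, so the composition factors of $J[\omega]$ are $D(\nu)$ with $\nu<\lambda$.

For any even $y\in H$, the pairing
$$Hy\times yH\to\Bbbk,\qquad(ay,ya')\mapsto\operatorname{tr}(aya')$$
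is well defined, perfect and $H$-balanced. Taking $y=z_\nu$ shows that every $D(\nu)$ is self-dual with respect to $*$. Taking $y=e$ shows that $S^\lambda$ is dual to $\Delta[\omega]$.

Thus the socle of $S^\lambda$ has dimension $\dim Hz$, and so it equals the semisimple submodule $Hz$. The quotient is dual to $J[\omega]$, which has the stated composition factors.

**Parts 3 and 4.** We have $Ku\subset\kappa M^\lambda=Cu$, so $K$ preserves $S^\lambda$. Restriction to the socle gives homomorphisms
$$K\longrightarrow\operatorname{End}_H(S^\lambda)\longrightarrow\operatorname{End}_H(Hz).$$
The composite is injective because $K$ is simple. By part 2 and (K3), the last algebra has dimension $2^{\ell'}$, so the composite is bijective.

The second map is injective. Indeed, if a homogeneous endomorphism kills $Hz$, its image has no composition factor $D(\lambda)$. The image then misses the socle and is zero. Both maps are therefore isomorphisms.

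Finally, right multiplication by $\varepsilon_\lambda$ is a primitive even idempotent of $K$. Hence $Hz\varepsilon_\lambda\cong D(\lambda)$, and (K3) completes the proof. ∎

**The twisted group algebra.** Since $H=\mathfrak A_d\otimes C$ and $C$ is a central simple superalgebra, the result transfers to $\mathfrak A_d$ as in [K, §13.2]. For restricted $\lambda$, the $\mathfrak A_d$-module $Hz_\lambda$ is semisimple and isotypic. Its supercentralizer is the Clifford algebra on the $d+\ell'$ operators $c_a$ and $F_{ii}P$, where $p\nmid\lambda_i$. Pairing these generators as in the definition of $\varepsilon_\lambda$ gives a projector onto an irreducible $\mathfrak A_d$-module. Each irreducible arises from exactly one $\lambda$.

## 5. Proof of Theorem C

For $g\in H$, let $s_g\in\operatorname{End}_H(M^\lambda)$ be defined by $v\mapsto\rho gv$. Since $\langle v,av\rangle=\operatorname{tr}(a\rho)$ for all $a\in H$, Lemma 3 and (6) give
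$$\operatorname{tr}(zg)=\operatorname{tr}(\kappa\rho g\rho)=\langle v,s_gu\rangle=a_\varnothing(s_g).\tag{7}$$
Let $\phi=s_\kappa$. Under $M^\lambda=H\rho$ it sends $\rho$ to $z$. It sends $u$ to $eu$, which corresponds to $e^2$.

**Part 2.** Let $\lambda$ be strict and $p$ an odd prime. Mark characteristic-zero objects with a superscript $0$, so that $z^0=\rho_t\kappa_t\rho_t/\lambda!$. Let $g$ be a product of a Clifford monomial and a permutation. Then $s^0_g$ is defined over $\mathbb Z$, so $\operatorname{tr}(z^0g)\in\mathbb Z_{(p)}$ by (7) and Lemma 3. Up to sign, these traces are the coefficients of $z^0$. As $p$ is arbitrary, they lie in $\mathbb Z[\frac12]$.

Choose a permutation $\sigma$ with $v=\sigma v^0$. The reduction of $s_g^0$ is $s_{\sigma g\sigma^{-1}}$. Applying (7) in both characteristics shows that $\operatorname{tr}(z^0g)$ reduces to $\operatorname{tr}(\sigma^{-1}z\sigma g)$. Hence $z^0$ reduces to $\sigma^{-1}z\sigma$. Equivalently, $\phi^0$ is defined over $\mathbb Z_{(p)}$ and reduces to $\phi$.

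**Part 1.** We must show that $\phi(u)=h_\lambda u$.

*Case $p=0$.* Here $\kappa$ commutes with $C$, and $\rho$ commutes with the $\theta_i$. So $\phi$ commutes with $K$. By Lemma 3, it acts on $Ku$ as an even central element of $K$, that is, as a scalar $\xi$. Thus $e^2=\xi e$.

By (6), $\operatorname{tr}(e)=\langle v,u\rangle=1$. Computing the trace of right multiplication by $e$ on $H$ in two ways gives
$$2^dd!=\xi\dim He.$$
The classical degree formula is $\dim D(\lambda)=2^{d-\lfloor\ell'/2\rfloor}g_\lambda$; see [WW]. Since $H$ is semisimple, Theorem B gives $He=Hz$ and $\dim He=2^dg_\lambda$. Hence $\xi=h_\lambda$.

*Case $p>0$, $\lambda$ strict.* Apply the integral form of Lemma 3 to $\phi^0$. The vectors $F_Iu^0$ are linearly independent, so the previous case gives $a_I(\phi^0)=h_\lambda\delta_{I,\varnothing}$. Since $\phi^0$ reduces to $\phi$, we get $\phi(u)=h_\lambda u$.

*Case $\lambda$ not strict.* Some nonzero part $\lambda_i$ is divisible by $p$. On the coefficient of each word in $M^\lambda$, the operator $F_{ii}$ is right multiplication by a sum of $\lambda_i$ Clifford generators. As in the proof of (5), its kernel equals its image. By (6), $u=F_{ii}w$ for some $w\in M^\lambda$. Then $eu=F_{ii}(ew)=0$, because $ew\in Cu$ and $F_{ii}$ kills $Cu$. ∎
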